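\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\Explore}{\textnormal{\textsf{Explore}}}
\newcommand{\Run}{\textnormal{\textsf{Run}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Two terminal reliability in directed graphs in quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

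\begin{abstract}
We approximate the two terminal reliability $R$ of any directed graph with $n$ vertices and $m$ edges, to relative error $\eps$, in time $\tO(m+\min\{n^2,\,m\log(2/R)\}\,\eps^{-2})$. This improves the previous bound of $\tO(nm\eps^{-2})$, and is near-linear whenever the graph is dense or $R$ is at least inverse quasi-polynomial. We also show that a polynomial saving in $n^2$ or in $\log(2/R)$ would beat the Monte Carlo rate $\eps^{-2}$ for additive estimation.
\end{abstract}
\maketitle

\section{Introduction}

How likely are two vertices of a network to stay connected when its edges fail at random? Formally, every edge $e$ of a graph is \emph{open} independently with probability $p_e$, and the $s-t$ reliability $R$ is the probability that some open path leads from $s$ to $t$. Computing $R$ is \#\textbf{P}-hard \cite{Val79}, even in directed acyclic graphs (DAGs) \cite{PB83}. Plain simulation needs about $1/(R\eps^2)$ samples for relative error $\eps$, and $R$ may be exponentially small.

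Fully polynomial-time randomized approximation schemes (FPRASes) came first for the all-terminal versions of the problem \cite{Kar99,GJ19}. For two terminals in a DAG with $n$ vertices and $m$ edges, Feng and Guo \cite{FG24} gave an FPRAS with running time $\tO(n^6m^4\max\{m^4,\eps^{-4}\})$. Here and below $\tO$ hides factors polylogarithmic in $n$, $m$ and $1/\eps$. The acyclic case also reduces to counting the words accepted by an automaton \cite{AvBM24}, for which see \cite{ACJR21,MdC25}. General graphs were recently settled by Feng, Fu, and Guo \cite{FFG26}, and a slower but more general method is due to Chen and Liu \cite{CL26}. The best running times we know of are those in the revised version of \cite{FFG26}. For undirected graphs the bound is $\tO(m+n^2\eps^{-2})$. For directed graphs it is $\tO(m+n(n+P)\eps^{-2})$, where $P:=\sum_e p_e\le m$. The latter is $\tO(nm\eps^{-2})$ in general, and is cubic in $n$ on dense instances.

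We show that quadratic time suffices for all directed graphs, and that much less is needed unless $R$ is extremely small.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a directed graph with $n\ge2$ vertices, $m$ edges and open probabilities $\mathbf p\in[0,1]^E$. Let $s,t\in V$ have reliability $R>0$, let $P=\sum_e p_e$, and let $0<\eps<1$. Given $(G,\mathbf p,s,t,\eps)$, a randomized algorithm outputs, with probability at least $3/4$, a $(1\pm\eps)$-approximation of $R$ within time
\begin{align}\label{eq:time}
 O\Big(m\log n+\eps^{-2}\log^4 n\cdot\min\big\{n^2,\ (n+P)\log(n/R)\big\}\Big).
\end{align}
Moreover, in time $O(m\log n+\eps^{-2}n^2\log^4n)$ and with probability at least $3/4$, one obtains $(1\pm\eps)$-approximations of the $s-v$ reliabilities of all $v\in V$ simultaneously.
\end{theorem}

The algorithm is not told $R$. For constant $\eps$ its running time on simple graphs is $\tO(n^2)$, which is optimal as a function of $n$ up to logarithmic factors, even for DAGs (Remark~\ref{rem:dense}). If $R\ge 2^{-\mathrm{polylog}\,n}$, the running time is $\tO((n+m)\eps^{-2})$. Up to logarithmic factors, this is what plain simulation costs when $R$ is a constant. Together with the sparsification of \cite{FFG26}, Theorem~\ref{thm:main} also sharpens the undirected bound.

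\begin{corollary}\label{cor:undirected}
In an undirected graph with $s-t$ reliability $R>0$, with probability at least $3/4$ one obtains a $(1\pm\eps)$-approximation of $R$ within time $\tO(m+n\min\{n,\log(2/R)\}\,\eps^{-2})$.
\end{corollary}

We work in the framework of \cite{FFG26}. Restarting searches from stored snapshots, the prediction martingale, choosing a layer by a pilot run, postponing that layer during a search, and the use of data structures that skip closed edges and avoid copying snapshots all appear there. We reprove what we need. The improvement has two sources.

The first is a \emph{gluing inequality} for directed percolation (Lemma~\ref{lem:glue}). For every nonempty vertex set $C$ and every vertex $z$,
\begin{align}\label{eq:glue-intro}
 \min_{c\in C}\Pr[s\leadsto c]\cdot\Pr[C\leadsto z]\le(1+\ln|C|)\Pr[s\leadsto z].
\end{align}
Harris's inequality \cite{Har60} and a union bound give only the factor $|C|$. For undirected graphs, Kozma and Nitzan \cite{KN24} conjectured \eqref{eq:glue-intro} with factor $1$, and their conjecture was recently proved; see \cite{BR26,Gou26} for proofs and history. The factor $1$ is false for directed graphs (Remark~\ref{rem:counter}). Our proof of \eqref{eq:glue-intro} is short and does not use these results.

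The second is the rule for choosing layers. We retire a vertex once it has used up a budget of \emph{work}, and we show that the errors caused by retiring expensive vertices early have a small sum. Pruning a search at vertices that were seen often enough is reminiscent of Cohen's size estimation \cite{Coh97}.

Theorem~\ref{thm:main} does not give near-linear time on all instances. On sparse graphs with exponentially small reliability it only matches \cite{FFG26}. There is a reason for this: further progress would improve on Monte Carlo simulation even for additive error.

\begin{proposition}\label{prop:barrier}
Let $0<\delta\le1$. Suppose that a $(1\pm\frac12)$-approximation of $R$ can be found, with probability at least $3/4$, in time $\tO(m+n^{2-\delta})$ or in time $\tO(m\log^{1-\delta}(2/R))$. Then $R$ can be estimated to additive error $\eps$, with the same probability, in time $\tO(m^2\eps^{-2+\delta})$. This holds separately for DAGs, directed graphs and undirected graphs.
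\end{proposition}

Corollary~\ref{cor:undirected} and Proposition~\ref{prop:barrier} are proved in Sections~\ref{sec:undirected} and~\ref{sec:barrier}. The proposition is a barrier and not a lower bound. We leave open whether the rate $\eps^{-2}$ can be beaten, and whether the logarithm in \eqref{eq:glue-intro} can be replaced by a constant.

\subsection{Algorithm overview}

Write $R_v$ for the $s-v$ reliability. The algorithm keeps a shrinking set $U$ of \emph{unresolved} vertices. Each resolved vertex $a$ stores weighted snapshots of searches that arrived at $a$, and their total weight estimates $R_a$. In each stage we restart searches from the snapshots and let them run inside $U$. All searches of a stage have the same weight $w$, which at least halves from one stage to the next, so an unresolved vertex $v$ is visited about $R_v/w$ times. A first batch of searches selects a layer $C\subseteq U$. A second batch produces the snapshots for $C$, which then leaves $U$. At all times the snapshots determine a prediction of each $R_z$, and these predictions are martingales.

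Consider first the error. One search may leave a snapshot at every vertex of $C$, and bounding their effects separately loses a factor $|C|$. However, their total effect on the prediction of $R_z$ is a sum of conditional probabilities of disjoint events, each of which requires a path from $C$ to $z$. This sum is controlled by $\Pr[C\leadsto z]$, to which \eqref{eq:glue-intro} applies. As a result, if each vertex of the layer is visited at least $k$ times, the stage adds only $O(k^{-1}\log n)$ to the relative variance, however large the layer is.

Consider next the cost. We charge each open edge that a search examines to its head, and call this a \emph{hit}. In stage $j$, the vertex $v$ is resolved if it receives $\Gamma\min\{n,jd_v\}$ hits, where $d_v=1+\sum_up_{uv}$ and $\Gamma=\Theta(\eps^{-2}\log^3n)$. Hit counts grow geometrically, so the total work is about the sum of these budgets. This gives \eqref{eq:time}, because $t$ is resolved within $O(\log(n/R))$ stages.

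The danger is that a vertex with many hits per visit is resolved after few visits. We show that the number of hits per visit is $O(d_v)$, and also $O(n_v)$, where $n_v$ counts the vertices whose reliability is within a factor $n$ of $R_v$. Stage $j$ therefore adds $O(\Gamma^{-1}\log n)\cdot(1/j+\max_{v\in C}n_v/n)$ to the relative variance. A given vertex can be counted in this maximum in only $O(\log n)$ stages. Hence the total is $O(\Gamma^{-1}\log^2n)$.

\section{Preliminaries}

\subsection{Problem definitions}\label{sec:defs}

Let $G=(V,E)$ be a directed graph, and let $\cG$ be the random subgraph of open edges. For $A\subseteq V$, we write $A\leadsto z$ if $\cG$ has a path, possibly of length zero, from a vertex of $A$ to $z$. Put $R_v:=\Pr[s\leadsto v]$, so that $R=R_t$.

In time $O(n+m)$ we delete loops and edges with $p_e=0$, merge parallel edges, and delete the vertices that $s$ cannot reach. This preserves $R_v$ for the remaining vertices, and does not increase $n$, $m$ or $P$. So we assume that $G$ is simple, with antiparallel edges allowed, and that all $R_v$ are positive. We also assume $s\ne t$ and $\eps\le1/2$. Set $p_{uv}=0$ if $(u,v)\notin E$. As in \cite{FFG26}, arithmetic operations and uniform draws from $(0,1)$ have unit cost.

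\subsection{More notations}

For $a\in V$ and $S\subseteq V\setminus\{a\}$, let $h_z(a,S)$ be the probability that $\cG$ has a path from $a$ to $z$ whose vertices other than $a$ all lie in $S$. Thus $h_a(a,S)=1$, and $h_z(a,S)=0$ if $z\notin S\cup\{a\}$. For $v\neq s$ define
\begin{align*}
 d_v:=1+\sum_{u}p_{uv}\le n,\qquad I_v:=\sum_uR_up_{uv},\qquad n_v:=|\{u: R_v/n\le R_u\le nR_v\}|\ge1.
\end{align*}
We call $I_v$ the \emph{load} of $v$. Finally, $H_k:=\sum_{i=1}^k1/i\le1+\ln k$.

\subsection{A gluing inequality}

The next proof isolates a single vertex of $C$ by passing to a random subset, in the spirit of Valiant and Vazirani \cite{VV86}.

\begin{lemma}\label{lem:glue}
For every nonempty $C\subseteq V$ and every $z\in V$,
\[
 \Pr[C\leadsto z]\cdot\min_{c\in C}R_c\le H_{|C|}\,R_z.
\]
\end{lemma}

\begin{proof}
Let $r=\min_{c\in C}R_c$, and let $X$ be the set of vertices that $s$ reaches in $\cG$. Let $\cG'$ be an independent copy of $\cG$, and let $Y$ be the set of vertices that reach $z$ in $\cG'$. We first show that for every $A\subseteq C$,
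\begin{align}\label{eq:isolate}
 R_z\ge r\Pr[|Y\cap A|=1].
\end{align}

The event $X=S$ is determined by the edges with tail in $S$, and it implies that no open edge leaves $S$. If $X=S$ and $z\notin S$, then every open path to $z$ avoids $S$. Given $X=S$, the edges of $G-S$ still have their original distribution. Summing over $S$, we get
\[
 \Pr[A\leadsto z\text{ and }z\notin X]=\Pr[\cG'\text{ has a path from $A$ to $z$ with no vertex in }X].
\]
Subtracting both sides from $\Pr[A\leadsto z]$ gives
\[
 R_z\ge\Pr[A\leadsto z\text{ and }z\in X]=\Pr[\cG'\text{ has paths from $A$ to $z$, and all of them meet }X].
\]
The last event occurs whenever $Y\cap A=\{c\}$ and $c\in X$. Since $X$ and $Y$ are independent, $R_z\ge\sum_{c\in A}\Pr[Y\cap A=\{c\}]R_c$. This proves \eqref{eq:isolate}.

Now order $C$ uniformly at random, independently of $Y$, and let $A_i$ be the set of its first $i$ elements. The first element of $Y\cap C$ is in position $i$ exactly when $|Y\cap A_i|=1$ and this element comes last in $A_i$. Given $Y$ and the set $A_i$, the order within $A_i$ is uniform. Hence, by \eqref{eq:isolate},
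\[
 \Pr[C\leadsto z]=\Pr[Y\cap C\neq\emptyset]=\sum_{i=1}^{|C|}\frac1i\Pr[|Y\cap A_i|=1]\le H_{|C|}\frac{R_z}{r}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:counter}
Let $C=\{c_1,c_2\}$. For $i=1,2$, take edges $(s,c_i)$ and $(c_i,z)$ of probability $1/2$, and an edge $(z,c_i)$ of probability $1$. Then $\Pr[C\leadsto z]\min_cR_c=\frac34\cdot\frac58>\frac7{16}=R_z$. So $H_{|C|}$ cannot be replaced by $1$.
\end{remark}

\subsection{Loads}

The ratio $I_v/R_v$ will be, up to a constant factor, the number of hits per visit at $v$.

\begin{lemma}\label{lem:load}
For every $v\ne s$, we have $R_v\le I_v\le\min\{2d_v,5n_v\}\,R_v$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices that $s$ reaches in $\cG-v$. It is independent of the edges into $v$, and $s\leadsto v$ holds exactly when some edge from $X$ to $v$ is open. A union bound gives $R_v\le I_v$.

For $S\subseteq V\setminus\{v\}$, put $p(S)=\sum_{u\in S}p_{uv}$ and $y=p(S\cap X)\le p(S)$. Then
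\[
 R_v\ge\Ex[1-e^{-y}]\ge\Ex\Big[\frac y{1+y}\Big]\ge\frac{\Ex[y]}{1+p(S)}.
\]
Also $R_u\le\Pr[u\in X]+R_v$, because a path to $u$ either avoids $v$ or passes through it. Therefore
\begin{align}\label{eq:load}
 \sum_{u\in S}R_up_{uv}\le\Ex[y]+p(S)R_v\le(1+2p(S))R_v.
\end{align}
Taking $S=V\setminus\{v\}$ gives $I_v\le2d_vR_v$.

For the other bound, note that $R_up_{uv}\le R_v$ by Lemma~\ref{lem:glue} with $C=\{u\}$. So the vertices counted by $n_v$ contribute at most $n_vR_v$ to $I_v$. Those with $R_u<R_v/n$ contribute at most $R_v$. Those with $R_u>nR_v$ have $p_{uv}<1/n$, so they form a set $S$ with $p(S)\le1$ and contribute at most $3R_v$ by \eqref{eq:load}. In total $I_v\le(n_v+4)R_v\le5n_vR_v$.
\end{proof}

\subsection{A moment bound}

We use the classical energy inequality for increasing processes; see for example \cite{Gar73}.

\begin{lemma}\label{lem:moment}
Let $x_1,\dots,x_n\ge0$ be bounded and adapted to a filtration $(\cF_i)$. Suppose that $\Ex[\sum_{l\ge i}x_l\mid\cF_i]\le B$ for every $i$. Then $A=\sum_ix_i$ satisfies
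\begin{align}\label{eq:moment}
 \Ex[A^k]\le k!\,B^{k-1}\,\Ex[A]\qquad\text{for all integers }k\ge1.
\end{align}
\end{lemma}

\begin{proof}
We have $A^k\le k!\sum_{i_1\le\dots\le i_k}x_{i_1}\cdots x_{i_k}$. Fix $i_1,\dots,i_{k-1}$ and condition on $\cF_{i_{k-1}}$. The first $k-1$ factors are then determined, and the sum over $i_k$ has expectation at most $B$. Repeating this step $k-1$ times gives the bound.
\end{proof}

\section{The algorithm}

\subsection{The framework of the algorithm}

The \emph{state} consists of a set $U\subseteq V\setminus\{s\}$ of unresolved vertices and a multi-set $\cS$ of snapshots. A \emph{snapshot at $a$} is a pair $\xi=(a,W)$ with $a\notin U$ and $W\subseteq V\setminus\{a\}$, together with a weight $\omega_\xi>0$. It stands for a search that continues from $a$ and may not enter $W$. For $a\notin U$, let $\tR_a$ be the total weight of the snapshots at $a$, and put
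\[
 \gamma_a:=1-\prod_{v\in U}(1-p_{av}),\qquad \Lambda:=\sum_{a\notin U}\tR_a\gamma_a .
\]
Thus $\gamma_a$ is the probability that $a$ has an open edge into $U$. The parameters are
\begin{align*}
 \ell:=\lceil\log_2(4n)\rceil,\qquad \Gamma:=3000\,\ell^3\eps^{-2},\qquad b_v(j):=\min\{n,\,jd_v\}.
\end{align*}
Note that $H_n\le\ell$, that $d_v\le b_v(j)\le n$, and that $b_v(j)$ is non-decreasing in $j\ge1$.

Algorithm~\ref{alg:main} uses a subroutine $\Run(w,C)$, described in Section~\ref{sec:run}, which counts hits and records snapshots at vertices of $C$. We call the $j$-th iteration of the loop \emph{stage $j$}, and write $U_j$ for the set $U$ at its start. To estimate all $R_v$, we run the loop until $U=\emptyset$ instead, and return all $\tR_v$.

\begin{algorithm}[ht]
\caption{An FPRAS for $s-t$ reliability}\label{alg:main}
$U\gets V\setminus\{s\}$, $\rho_0\gets1$, and let $\cS$ consist of $(s,\emptyset)$ with weight $1$\;
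\For{$j=1,2,\dots$, as long as $t\in U$}{
 compute $\Lambda$, and abort if $\Lambda=0$\;
 $\rho_j\gets\min\{\rho_{j-1}/2,\Lambda\}$ and $w_j\gets\rho_j/\Gamma$\;
 \emph{pilot run:} call $\Run(w_j,\emptyset)$\;
 $C_j\gets\{v\in U: v\text{ received at least }\Gamma b_v(j)\text{ hits in this pilot run}\}$\;
 \If{$C_j\ne\emptyset$}{
  \emph{resolving run:} call $\Run(w_j,C_j)$\;
  add the recorded snapshots to $\cS$, each with weight $w_j$, and let $U\gets U\setminus C_j$\;
 }
}
\Return $\tR_t$\;
\end{algorithm}

For the analysis, define the \emph{predictions} and the \emph{predicted loads} of a state by
\begin{align}\label{eq:prediction}
 M_z:=\sum_{\xi=(a,W)\in\cS}\omega_\xi\,h_z(a,U\setminus W)\quad(z\in V),\qquad \hI_v:=\sum_{u\in V}M_up_{uv}\quad(v\in U).
\end{align}
Initially $M_z=R_z$ for all $z$. If $z\notin U$, then $M_z=\tR_z$.

\begin{lemma}\label{lem:Lambda}
In every state, $\hI_v\le d_v\Lambda$ for all $v\in U$, and $\Lambda\le\sum_{v\in U}\hI_v$.
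\end{lemma}

\begin{proof}
For $u\in U$ we have $h_u(a,U\setminus W)\le\gamma_a$, so $M_u\le\Lambda$. Also $\sum_{a\notin U}M_ap_{av}\le\Lambda$, since $p_{av}\le\gamma_a$. Together these give the first claim. The second follows from $\gamma_a\le\sum_{v\in U}p_{av}$.
\end{proof}

\subsection{Generate snapshots}\label{sec:run}

Algorithm~\ref{alg:explore} searches from a snapshot, using fresh edge states. It scans a vertex of $C$ only when no other vertex is waiting.

\begin{algorithm}[ht]
\caption{$\Explore(\xi,C)$, for $\xi=(a,W)$ and $C\subseteq U$}\label{alg:explore}
$D\gets W$ and $Q\gets\{a\}$\;
\While{$Q\neq\emptyset$}{
 pick $u\in Q\setminus C$ if there is one, and otherwise pick any $u\in Q$\;
 \lIf{$u\in C$}{record the snapshot $(u,D)$}
 \emph{scan} $u$: move $u$ from $Q$ to $D$, and draw the states of all edges from $u$ into $U$\;
 \For{each open edge $(u,v)$ just drawn}{
  count one \emph{hit} at $v$, and add $v$ to $Q$ if $v\notin D\cup Q$\;
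 }
}
\end{algorithm}

If $a$ has no open edge into $U$, there are no hits and no records. Algorithm~\ref{alg:run} avoids spending time on this case. Its selection probabilities sum to $\Lambda/(wN)\le1$.

\begin{algorithm}[ht]
\caption{$\Run(w,C)$}\label{alg:run}
\For{$N=\lceil\Lambda/w\rceil$ independent iterations}{
 select $\xi=(a,W)\in\cS$ with probability $\omega_\xi\gamma_a/(wN)$, and skip this iteration with the remaining probability\;
 execute $\Explore(\xi,C)$, conditioned on $a$ having an open edge into $U$\;
}
\end{algorithm}

We write $\Ex_\xi$ for expectation over an \emph{unconditioned} execution of $\Explore(\xi,C)$. Put $U'=U\setminus C$. Let $K_v$ be the number of hits at $v$, and let
\[
 A_z:=\sum_{(c,D)\text{ recorded}}h_z(c,U'\setminus D).
\]

\begin{lemma}\label{lem:explore}
For every snapshot $\xi=(a,W)$ and every $C\subseteq U$, the following hold.
\begin{enumerate}
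\item For $v\in U$, we have $\Ex_\xi[K_v]=\sum_uh_u(a,U\setminus W)\,p_{uv}$, and $K_v$ satisfies \eqref{eq:moment} with $B=d_v$.
\item For $z\in V$, we have $\Ex_\xi[A_z]=h_z(a,U\setminus W)-h_z(a,U'\setminus W)$, and $A_z$ satisfies \eqref{eq:moment} with $B=\Pr[C\leadsto z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
View the search as gradually revealing a sample of $\cG$. At any moment, the edges whose tails have not been scanned are independent of the history. The search scans, once each, the vertex $a$ and the vertices that $a$ reaches through $U\setminus W$. So $u$ is scanned with probability $h_u(a,U\setminus W)$. This gives the formula for $\Ex_\xi[K_v]$.

For the moments in (1), let $\cF_i$ be the history up to and including the $i$-th scan, and let $x_i$ indicate that this scan hits $v$. If there is no $i$-th scan, let $x_i=0$ and let $\cF_i$ be the whole history. Then $\Ex_\xi[\sum_{l\ge i}x_l\mid\cF_i]\le1+\sum_up_{uv}=d_v$, and Lemma~\ref{lem:moment} applies.

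For (2), cut the execution into phases. Phase $0$ starts at the beginning, and phase $i\ge1$ starts when the $i$-th snapshot $(c_i,D_i)$ is recorded. Now let $\cF_i$ be the history at that moment, and let $x_i=h_z(c_i,U'\setminus D_i)$, with the same convention as above if there is no $i$-th record. Thus $A_z=\sum_{i\ge1}x_i$. Let $\mathcal E_i$ be the event that $z$ is scanned in phase $i$. These events are disjoint, and their union has probability $h_z(a,U\setminus W)$.

Phase $0$ scans $a$ and the vertices that $a$ reaches through $U'\setminus W$, so $\Pr[\mathcal E_0]=h_z(a,U'\setminus W)$. At the start of phase $i\ge1$ we have $Q\subseteq C$, so no vertex of $U'\setminus D_i$ is scanned or waiting. Hence this phase scans exactly $c_i$ and the vertices that $c_i$ reaches through $U'\setminus D_i$. None of the edges involved has been revealed, and so $\Pr[\mathcal E_i\mid\cF_i]=x_i$. Summing over $i$ gives the formula for $\Ex_\xi[A_z]$. It also gives
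\[
 \Ex_\xi\Big[\sum_{l\ge i}x_l\Bigm|\cF_i\Big]=\Pr\Big[\bigcup_{l\ge i}\mathcal E_l\Bigm|\cF_i\Big]\qquad(i\ge1).
\]
The event on the right requires an open path to $z$ that starts in the current set $Q\subseteq C$ and uses only unrevealed edges. Its conditional probability is therefore at most $\Pr[C\leadsto z]$. Lemma~\ref{lem:moment} finishes the proof.
\end{proof}

\subsection{Implementation}

\begin{lemma}\label{lem:impl}
A call of $\Run$ with $N$ iterations and $K$ hits in total can be implemented in time $O(n+(N+K)\log n)$. The rest of Algorithm~\ref{alg:main} takes time $O(n)$ per stage and $O(m\log n)$ in addition.
\end{lemma}

\begin{proof}
For each vertex $u$ we keep a balanced binary tree whose leaves are the edges leaving $u$. The leaf $(u,v)$ stores $p_{uv}$ if $v\in U$, and $0$ otherwise. A node whose children store $x$ and $y$ stores $x+y-xy$. This is the probability that its subtree has an open edge into $U$. Given that it has one, the cases ``left only'', ``right only'' and ``both'' have probabilities proportional to $x(1-y)$, $(1-x)y$ and $xy$. Descending recursively, we list the open edges from $u$ into $U$, conditioned on there being one, in time $O(\log n)$ each. For an unconditioned draw we first toss a coin with the bias stored at the root. Every leaf is set to $0$ at most once, so all updates take time $O(m\log n)$.

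The sets $W$ and $D$ are binary tries of depth $O(\log n)$, made persistent by path copying \cite{DSST89}. A membership test or an insertion takes time $O(\log n)$ and leaves old versions intact. Recording or loading a snapshot copies one pointer. The set $Q$ is kept as two stacks, for $Q\cap C$ and $Q\setminus C$, and an array of flags, which is clear again when the search ends. Every scan other than the first of a search is caused by a hit.

Finally, all snapshots at one vertex have equal weight, and we append them to an array at that vertex. We compute the prefix sums of the numbers $\tR_a\gamma_a$ in time $O(n)$. Selecting a snapshot then takes a binary search and a uniform choice from an array.
\end{proof}

\section{Analysis}

\subsection{Analysis of \textsf{Run}}

In this subsection we fix a state with $\Lambda>0$.

\begin{lemma}\label{lem:run}
Let $A$ be one of the variables $K_v$ or $A_z$, and suppose that it satisfies \eqref{eq:moment} with some $B>0$ under every $\Ex_\xi$. Let $Z$ be the sum of $A$ over the searches of $\Run(w,C)$. Then $\Ex[Z]=w^{-1}\sum_\xi\omega_\xi\Ex_\xi[A]$, and
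\[
 \ln\Ex\big[e^{\theta(Z-\Ex[Z])}\big]\le2\theta^2B\,\Ex[Z]\qquad\text{whenever }|\theta|B\le1/2.
\]
\end{lemma}

\begin{proof}
Let $A^*$ be the contribution of one iteration. Since $A$ vanishes when the start has no open edge into $U$, the conditioning cancels the factor $\gamma_a$ in the selection probability. Thus $N\Ex[(A^*)^k]=w^{-1}\sum_\xi\omega_\xi\Ex_\xi[A^k]$ for all $k\ge1$. This gives the mean, and also $N\Ex[(A^*)^k]\le k!B^{k-1}\Ex[Z]$. By independence and $\ln x\le x-1$,
\[
 \ln\Ex\big[e^{\theta(Z-\Ex[Z])}\big]\le N\,\Ex\big[e^{\theta A^*}-1-\theta A^*\big]\le\Ex[Z]\sum_{k\ge2}|\theta|^kB^{k-1}\le2\theta^2B\,\Ex[Z].\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:explore} and~\ref{lem:run}, in either run of stage $j$ and for every $v\in U_j$,
\begin{align}\label{eq:hits}
 \Ex[\text{number of hits at }v]=\hI_v/w_j=\Gamma\hI_v/\rho_j.
\end{align}
Say that the pilot run of stage $j$ is \emph{correct} if
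\begin{align}\label{eq:correct}
 \hI_v>\tfrac12b_v(j)\rho_j\ \text{ for all }v\in C_j,\qquad\text{and}\qquad \hI_v<2b_v(j)\rho_j\ \text{ for all }v\in U_j\setminus C_j.
\end{align}

\begin{lemma}\label{lem:pilot}
The pilot run is correct with probability at least $1-ne^{-\Gamma/16}$.
\end{lemma}

\begin{proof}
Fix $v\in U_j$. Let $b=b_v(j)$, let $Z$ be the number of hits at $v$, and let $\mu=\Ex[Z]=\Gamma\hI_v/\rho_j$. Since $b\ge d_v$, Lemma~\ref{lem:run} applies with $B=b$. If $\mu\le\Gamma b/2$, Markov's inequality with $\theta=1/(4b)$ gives
\[
 \Pr[Z\ge\Gamma b]\le\exp(-\theta\Gamma b/2+2\theta^2b\mu)\le e^{-\Gamma/16}.
\]
If $\mu\ge2\Gamma b$, the choice $\theta=-1/(8b)$ gives
\[
 \Pr[Z<\Gamma b]\le\exp(-|\theta|\mu/2+2\theta^2b\mu)=e^{-\mu/(32b)}\le e^{-\Gamma/16}.
\]
For other values of $\mu$, the vertex $v$ cannot violate \eqref{eq:correct}. Now take a union bound.
\end{proof}

When $C_j\neq\emptyset$, define
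\[
 \sigma_j:=\frac{\ell\,w_j}{\min_{c\in C_j}R_c}.
\]
The next lemma is where the gluing inequality saves the factor $|C_j|$.

\begin{lemma}\label{lem:step}
Fix also the layer $C_j\ne\emptyset$. Let $M_z$ and $M'_z$ be the predictions for $z\in V$ before and after stage $j$. If $|\theta|\sigma_j\le1/2$, then
\[
 \ln\Ex\Big[\exp\Big(\theta\,\frac{M'_z-M_z}{R_z}\Big)\Big]\le2\theta^2\sigma_j\frac{M_z}{R_z}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the sum of $A_z$ over the resolving run. The new snapshots add $w_jZ$ to the prediction. By Lemma~\ref{lem:explore}(2), removing $C_j$ from $U$ lowers the contribution of the old snapshots by $\sum_\xi\omega_\xi\Ex_\xi[A_z]=w_j\Ex[Z]$. Hence
\[
 M_z'-M_z=w_j(Z-\Ex[Z])\qquad\text{and}\qquad w_j\Ex[Z]\le M_z.
\]
Lemma~\ref{lem:glue} gives $\Pr[C_j\leadsto z]\le\sigma_jR_z/w_j$. Apply Lemma~\ref{lem:run} with $B=\sigma_jR_z/w_j$, and with $\theta w_j/R_z$ in place of $\theta$.
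\end{proof}

\subsection{Analysis of the stages}

A state is \emph{accurate} if $|M_z-R_z|\le\eps R_z$ for all $z\in V$. In an accurate state,
\begin{align}\label{eq:accurate}
 I_v/2\le\hI_v\le2I_v\qquad\text{for all }v\in U.
\end{align}
Moreover $\Lambda>0$ if $U\neq\emptyset$, because some edge enters $U$ and all $\tR_a$ are positive.

We define two properties of stages inductively. A stage is \emph{admissible} if it starts in an accurate state and all earlier stages are regular. It is \emph{regular} if it is admissible and its pilot run is correct. Admissibility is determined before the pilot run, and regularity before the resolving run. The two lemmas below hold for every execution.

\begin{lemma}\label{lem:schedule}
The stages have the following properties.
\begin{enumerate}
\item If stage $j$ is admissible and $v\in U_j$, then $I_v\le8b_v(j)\rho_j$ and $j\le\log_2(8n/R_v)$.
\item If stage $j$ is regular and $c\in C_j$, then $I_c\ge b_c(j)\rho_j/4$.
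\item There are at most $2n\ell$ admissible stages.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $j=1$ or $\rho_j=\Lambda$. Then $\Lambda\le2\rho_j$, where for $j=1$ we use $\Lambda=\gamma_s\le1$. By \eqref{eq:accurate} and Lemma~\ref{lem:Lambda}, $I_v\le2d_v\Lambda\le4b_v(j)\rho_j$. Otherwise $\rho_{j-1}=2\rho_j$, and $v$ was not resolved in the regular stage $j-1$. Applying \eqref{eq:correct} and \eqref{eq:accurate} to that stage gives $I_v\le4b_v(j-1)\rho_{j-1}\le8b_v(j)\rho_j$. In both cases $R_v\le I_v\le8n2^{-j}$, by Lemma~\ref{lem:load} and $\rho_j\le2^{-j}$.

(2) This follows from \eqref{eq:correct} and \eqref{eq:accurate}.

(3) In a regular stage with $C_j=\emptyset$, Lemma~\ref{lem:Lambda} and \eqref{eq:correct} give $\rho_j\le\Lambda<2n^2\rho_j$. Along consecutive stages of this kind, $\Lambda$ is unchanged while $\rho_j$ at least halves. So at most $\log_2(2n^2)+1\le2\ell-2$ of them occur in a row. At most $n-1$ stages have $C_j\neq\emptyset$. Hence at most $n(2\ell-2)+n-1$ stages are regular, and at most one more is admissible.
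\end{proof}

\begin{lemma}\label{lem:variance}
The sum of $\sigma_j$ over the regular stages with $C_j\neq\emptyset$ is at most $\sigma:=\eps^2/(32\ell)$.
\end{lemma}

\begin{proof}
Consider such a stage, and let $c\in C_j$. By Lemmas~\ref{lem:load} and~\ref{lem:schedule},
\[
 \frac{\rho_j}8\le\frac{b_c(j)\rho_j}{8d_c}\le\frac{I_c}{2d_c}\le R_c\le I_c\le8n\rho_j.
\]
It follows that $n_c\le\nu_j$, where
\[
 \nu_j:=|\{u\in V:\rho_j/(8n)\le R_u\le8n^2\rho_j\}|.
\]
Using the same two lemmas again,
\[
 \frac{\rho_j}{R_c}\le\frac{4I_c}{b_c(j)R_c}=4\max\Big\{\frac{I_c}{nR_c},\frac{I_c}{jd_cR_c}\Big\}\le\frac{20\nu_j}n+\frac8j.
\]
A fixed vertex is counted by $\nu_j$ only while $\rho_j$ lies in an interval whose endpoints have ratio $64n^3\le2^{3\ell}$. This happens in at most $3\ell+1\le4\ell$ stages, so $\sum_j\nu_j\le4n\ell$. Our sum has fewer than $n$ terms, so $\sum_j1/j\le H_n\le\ell$. Altogether,
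\[
 \sum_j\sigma_j\le\frac\ell\Gamma(80\ell+8\ell)=\frac{88\,\eps^2}{3000\,\ell}\le\sigma.\qedhere
\]
\end{proof}

\subsection{Analyze the main algorithm}

\begin{lemma}\label{lem:good}
With probability at least $7/8$, all stages are regular and Algorithm~\ref{alg:main} leaves its loop in an accurate state. This holds for both stopping rules.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:pilot} and~\ref{lem:schedule}(3), the probability that some admissible stage is not regular is at most $2n^2\ell e^{-\Gamma/16}\le1/16$.

Fix $z\in V$. If stage $j$ takes place, is regular and has $C_j\neq\emptyset$, let $\Delta_j$ be the change of $M_z/R_z$ in that stage. Otherwise put $\Delta_j=\sigma_j=0$. Let $\theta=\pm\eps/(8\sigma)$. By Lemma~\ref{lem:variance}, $|\theta|\sigma_j\le1/2$. Condition on the history up to and including the pilot run of stage $j$. This determines $\sigma_j$ and whether the stage is regular. A regular stage starts with $M_z\le2R_z$, so Lemma~\ref{lem:step} bounds the conditional expectation of $\exp(\theta\Delta_j-4\theta^2\sigma_j)$ by $1$. Hence
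\[
 \exp\Big(\theta\sum_{i\le j}\Delta_i-4\theta^2\sum_{i\le j}\sigma_i\Big),\qquad j\ge0,
\]
is a nonnegative supermartingale that starts at $1$. We apply the maximal inequality for both signs of $\theta$, and use Lemma~\ref{lem:variance}, to get
\[
 \Pr\Big[\exists j:\Big|\sum_{i\le j}\Delta_i\Big|>\eps\Big]\le2\exp(-|\theta|\eps+4\theta^2\sigma)=2\exp\Big(-\frac{\eps^2}{16\sigma}\Big)=2e^{-2\ell}\le\frac1{8n^2}.
\]
After a regular stage $j$ we have $M_z/R_z=1+\sum_{i\le j}\Delta_i$. By a union bound over $z$, the probability that some regular stage ends in an inaccurate state is at most $1/(8n)\le1/16$.

Suppose that neither failure occurs. The initial state is accurate, so by induction every stage is regular and ends in an accurate state. The algorithm never aborts, and it stops by Lemma~\ref{lem:schedule}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the event of Lemma~\ref{lem:good}, every resolved vertex $v$ has $|\tR_v-R_v|=|M_v-R_v|\le\eps R_v$. It remains to bound the time.

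Let $J=\min\{2n\ell,\lfloor\log_2(8n/R)\rfloor\}$ if we stop when $t$ is resolved, and let $J=2n\ell$ if we resolve all vertices. By Lemma~\ref{lem:schedule}, every admissible stage has $j\le J$. For $v\neq s$, let $j_v$ be the last admissible stage with $v\in U_{j_v}$. Since $\rho_j$ at least halves in each stage, Lemma~\ref{lem:schedule}(1) gives
\begin{align}\label{eq:geometric}
 \sum_{j\le j_v}\frac{I_v}{\rho_j}\le\frac{2I_v}{\rho_{j_v}}\le16\,b_v(J).
\end{align}

Let $T$ be the total time of the pilot runs of admissible stages and the resolving runs of regular stages. Whether a run is counted in $T$ is determined before it starts. By \eqref{eq:hits} and \eqref{eq:accurate}, a counted run in stage $j$ has at most $2\Gamma\sum_{v\in U_j}I_v/\rho_j$ hits in conditional expectation. By Lemma~\ref{lem:Lambda}, its number of iterations exceeds this bound by at most $1$. Lemma~\ref{lem:impl} and \eqref{eq:geometric} now give
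\[
 \Ex[T]=O\Big(nJ+\Gamma\log n\sum_{v\ne s}b_v(J)\Big)=O\big(\Gamma\log n\cdot\min\{n^2,(n+P)J\}\big).
\]
Here we used $\sum_{v\neq s}d_v\le n+P$ and $J\le2n\ell$. By Markov's inequality, $T\le16\,\Ex[T]$ with probability at least $15/16$.

On the event of Lemma~\ref{lem:good}, the whole running time is $T+O(nJ+m\log n)$. Since $\Gamma=O(\eps^{-2}\log^3n)$, both claims of the theorem hold with probability at least $13/16$. Stopping the algorithm after $O(m\log n+\eps^{-2}n^2\log^4n)$ steps makes this bound hold in the worst case, with the same success probability.
\end{proof}

\section{Undirected graphs}\label{sec:undirected}

Replacing each undirected edge by two independent opposite edges of the same probability preserves the $s-t$ reliability \cite{Bal80}. Indeed, a search from $s$ that only tests edges leading to undiscovered vertices tests each edge in at most one direction. Before this replacement we reduce $P$ by contraction. The following sparsification is due to \cite{FFG26}, and we include a proof of the form that we use.

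\begin{lemma}\label{lem:sparse}
Let $G$ be undirected and let $k=\lceil\log_2(32n^2/\eps)\rceil$. In time $O(k(n+m))$ one can find a partition of $V$ such that the following holds with probability at least $15/16$. The edges between different classes have total probability at most $32k^2n$, and the reliability $R'$ after contracting all classes satisfies $(1-\eps/32)R'\le R\le R'$.
\end{lemma}

\begin{proof}
Draw $k$ independent subgraphs $\cG_1,\dots,\cG_k$ with open probabilities $p_e/k$. Put two vertices in the same class if they are connected in every $\cG_i$. For each $i$,
\[
 \sum_e\frac{p_e}k\Pr[\text{the ends of $e$ are not connected in }\cG_i-e]=\Ex[\text{number of bridges of }\cG_i]\le n.
\]
So the edges between classes have total probability at most $k^2n$ in expectation, and at most $32k^2n$ except with probability $1/32$.

Except with probability $n^22^{-k}\le1/32$, no class contains a pair of vertices whose connection probability under $(p_e/k)$ is below $1/2$. Fix such a partition. The graph $\cG$ stochastically dominates a union of $k$ fresh subgraphs with probabilities $p_e/k$. So each pair within a class is connected in $\cG$ with probability at least $1-2^{-k}$. Hence the event that each class lies within one component of $\cG$ has probability at least $1-n2^{-k}\ge1-\eps/32$. This event is increasing, and so is the event that $s$ and $t$ are connected after contraction. Together they imply that $s$ and $t$ are connected in $\cG$. Increasing events are positively correlated \cite{Har60}, so $R\ge(1-\eps/32)R'$. Contraction destroys no path, so $R\le R'$.
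\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undirected}]
Contract the classes of Lemma~\ref{lem:sparse} and delete the loops. If $s$ and $t$ are in one class, output $1$. Otherwise, pass to the directed graph and run Algorithm~\ref{alg:main} with error $\eps/2$. The new instance has total open probability $\tO(n)$ and reliability $R'\ge R$, so \eqref{eq:time} gives the claimed time. The output lies between $(1-\eps/2)R$ and $\frac{1+\eps/2}{1-\eps/32}R\le(1+\eps)R$. The failure probability is at most $1/16+3/16=1/4$.
\end{proof}

\section{Barriers to faster algorithms}\label{sec:barrier}

The following is the standard powering argument.

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
We may assume $n\le m+1$. Add an edge from $s$ to $t$ with probability $1/2$, so that the reliability becomes $R_1=(1+R)/2\ge1/2$. Join $k=\lceil4/\eps\rceil$ copies of this graph in series. Both operations preserve each of the three graph classes. The result has $O(kn)$ vertices, $O(km)$ edges, and reliability $R_1^k\ge2^{-k}$. On this graph, either of the assumed algorithms takes time $\tO(m^2k^{2-\delta})$ and returns a number within a factor $2$ of $R_1^k$. Its $k$-th root is within a factor $2^{1/k}\le1+\eps/4$ of $R_1$. We compute the root to additive error $\eps/4$ by bisection. This determines $R_1$ to within $\eps/2$, and hence $R=2R_1-1$ to within $\eps$.
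\end{proof}

\begin{remark}\label{rem:dense}
On dense DAGs, time $\Omega(n^2)$ is necessary even for $\eps=1/2$. Take two sets $A$ and $B$ of $\lfloor(n-2)/2\rfloor$ vertices each. Join $s$ to all of $A$, and all of $B$ to $t$, with probability $1$. Give every edge from $A$ to $B$ probability $n^{-3}$, except possibly one edge of probability $1$. Then $R=1$ if the exceptional edge exists, and $R\le1/(4n)$ otherwise. Telling these cases apart is an unstructured search among $\Omega(n^2)$ input entries, and a randomized algorithm has to read a constant fraction of them.
\end{remark}

\end{document}
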